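\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\Minimum}{\mbox{\textit{minimum}}}
\newcommand{\Insert}{\mbox{\textit{insert}}}
\newcommand{\Extractmin}{\mbox{\textit{extract-min}}}
\newcommand{\Decrease}{\mbox{\textit{decrease}}}
\newcommand{\Delete}{\mbox{\textit{delete}}}
\newcommand{\Meld}{\mbox{\textit{meld}}}
\newcommand{\Hit}{\mbox{\textit{hit}}}
\newcommand{\Fix}{\mbox{\textit{fix}}}
\newcommand{\Wake}{\mbox{\textit{wake}}}
\newcommand{\Reduce}{\mbox{\textit{reduce}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Lagging Tournament Heaps: Constant-Time Decrease and Meld with
$\lg n+O(1)$ Comparisons per Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We present a deterministic priority queue that supports \Minimum{},
\Insert{}, \Decrease{}, and \Meld{} in $O(1)$ worst-case time. On a
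queue of $n$ elements, it supports \Extractmin{} and \Delete{} in
$O(\lg n)$ worst-case time with at most $\lg n+O(1)$ element
comparisons. The number of comparisons is thus optimal up to an
additive constant for all the standard operations at once. The
worst-case bounds reported earlier for \Extractmin{} are
$\lg n+O(\lg\lg n)$ with constant-time \Decrease{}, $2\lg n+O(1)$ with
constant-time \Meld{}, and about $70\lg n$ with both. The structure
is a forest of four-way tournaments with sorted siblings. Its height
stays within a constant of the optimum because every missing child is
accounted for by a permit. The forest is updated in the background
and lags behind a constant-size list of the smallest elements.
\end{abstract}

\section{Introduction}

A \emph{priority queue} maintains a collection of elements under the
operations \Minimum{}, \Insert{}, and \Extractmin{}. The full
repertoire also contains \Decrease{}, which lowers the value of a given
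element, \Delete{}, which removes a given element, and \Meld{}, which
unites two queues. Throughout, $n$ is the current size of the queue
and $\lg$ is the binary logarithm. A priority queue can sort, so if
\Insert{} takes constant time, then \Extractmin{} cannot get by with
$\lg n-\omega(1)$ element comparisons. The best one can hope for is
therefore 1)~$O(1)$ worst-case time for \Minimum{}, \Insert{},
\Decrease{}, and \Meld{}; and 2)~$O(\lg n)$ worst-case time and
$\lg n+O(1)$ comparisons for \Extractmin{} and \Delete{}.

The time bounds alone are well understood. Fibonacci heaps
\cite{FT87} attain them in the amortized sense, and Brodal's queues
\cite{Bro96} and strict Fibonacci heaps \cite{BLT12} attain them in
the worst case. The comparison bound has been attained for the
smaller repertoire, first by multipartite priority queues
\cite{EJK08a} and later, even in-place, by the strengthened lazy heaps
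of Edelkamp, Elmasry, and Katajainen \cite{EEK14}.

Each further constant-time operation has so far cost comparisons; see
Table~\ref{table:history}. Elmasry, Jensen, and Katajainen obtained
$\lg n+O(\lg\lg n)$ with \Decrease{} \cite{EJK08b}, and $2\lg n+O(1)$
with \Meld{} \cite{EJK10}. For both operations together, Elmasry and
Katajainen report about $70\lg n$ \cite{EK12}. To our knowledge,
$\lg n+O(1)$ was not known with either operation, and the leading
constant $1$ was not known with \Meld{}.

\begin{table}[tb]
\caption{\label{table:history}Worst-case bounds for queues with
constant-time \Minimum{} and \Insert{}. The last column counts element
comparisons. A dash means that the operation is not supported in
constant time.}
\medskip
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Data structure} & \Decrease{} & \Meld{} & \Extractmin{}\\
\hline
multipartite priority queues \cite{EJK08a} & -- & -- & $\lg n+O(1)$\\
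strengthened lazy heaps \cite{EEK14} & -- & -- & $\lg n+O(1)$\\
two-tier relaxed heaps \cite{EJK08b} & $O(1)$ & -- & $\lg n+O(\lg\lg n)$\\
fast meldable queues \cite{Bro95} & -- & $O(1)$ & $7\lg n+O(1)$\\
strictly-regular meldable queues \cite{EJK10} & -- & $O(1)$ & $2\lg n+O(1)$\\
Brodal's queues \cite{Bro96} & $O(1)$ & $O(1)$ & $O(\lg n)$\\
strict Fibonacci heaps \cite{BLT12} & $O(1)$ & $O(1)$ & $O(\lg n)$\\
queues with regular counters \cite{EK12} & $O(1)$ & $O(1)$ & $\approx 70\lg n$\\
lagging tournament heaps [this paper] & $O(1)$ & $O(1)$ & $\lg n+O(1)$\\
\hline
\end{tabular}
\end{table}

We show that no such trade-off is necessary: a \emph{lagging
tournament heap} meets both 1) and 2). As one consequence, the
algorithms of Dijkstra and Prim run on a connected graph with $n$
vertices and $m$ edges in $O(m+n\lg n)$ time with $n\lg n+O(m)$
comparisons. The result concerns what is possible in principle. The
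additive constants are very large, and the structure is not in-place.

There are three obstacles.
\begin{enumerate}
\item[1)] A constant-time \Decrease{} leaves a hole in a tree, and a
constant-time \Meld{} cannot combine the records of the holes of two
queues. If a constant fraction of a queue is wasted at every \Meld{},
the height grows by a constant factor. We must bound the waste without
knowing where the holes are (Section~\ref{sec:core}).
\item[2)] An \Extractmin{} has no comparisons to spare for work that
other operations have postponed. We keep a few of the smallest
elements ready, and let the rest of the structure lag behind
(Section~\ref{sec:lag}).
\item[3)] The work skipped by a \Meld{} must be done eventually. We
attach it to elements whose extraction is unusually cheap. This needs
a separate treatment when a tiny queue holds the smallest elements
(Section~\ref{sec:meld}).
\end{enumerate}
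Section~\ref{sec:analysis} analyses the combination.

Several ingredients are borrowed. Ordering siblings to save
comparisons, and absorbing buffered updates in the background, are the
two themes of \cite{EEK14}. Cutting a tournament at a \Decrease{} is
done in quake heaps \cite{Cha13}, and cancelling two defects of equal
rank is done in relaxed heaps \cite{DGST88}. Lists of violations
guarded by a smaller element come from \cite{Bro96}, and dropping the
bookkeeping of one queue at a \Meld{} from \cite{Bro96,BLT12}. Prefix
minima over the roots are used in \cite{EJK08a}; we keep them in a bit
vector, as in \cite{HHRTT24}. Our way of aborting a computation is
taken from transactional memory \cite{HLMS03}.

We work on a word RAM in which elements can only be compared and
copied. An uninitialized block of memory can be allocated in constant
time, and so can the nearest set bit in a word be found \cite{FW93}.
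As usual, \Decrease{} and \Delete{} receive the queue and a handle to
the element. We store every supplied value in a cell of its own and
break ties by address, so all values are distinct; a \Decrease{} to an
equal value is ignored. A \Delete{} is a \Decrease{} to $-\infty$
followed by an \Extractmin{}. Work is measured in \emph{ticks}. A
tick comprises at most one element comparison and at most a fixed
constant amount of other computation.

\section{Pledged Tournaments: Tolerating Missing Children}
\label{sec:core}

This section describes an amortized structure called a \emph{core}.
Its essential property is that its potential is logarithmic, no matter
how many unrecorded trees and holes its forest contains. The constant
$a$ used below is fixed in Lemma~\ref{lem:cost}.

\paragraph{The forest.}
Every node has a \emph{level}. A leaf has a \emph{key} and an
\emph{occupant}, which is an element not larger than the key. Leaves
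have level $0$, except for the heads introduced below. An internal
node of level $j$ has one to four children of level $j-1$, sorted by
key, and its key is that of its first child. It is \emph{full} if it
has four children, \emph{deficient} otherwise, and \emph{unary} if it
has one. The \emph{winner} of a node is the leaf reached by following
first children. The nodes won by a leaf form its \emph{path}. To
\emph{link} four roots of one level is to give them a new common
parent.

A core has a \emph{table}, indexed by level, that lists some of the
roots. These are \emph{active}; all other roots are \emph{dormant}.
To \emph{split} a root is to remove it and make its children active
roots.

\paragraph{Permits.}
A \emph{permit} is either a \emph{credit}, which is an object that has
only a level, or a root of the forest, which is then called a
\emph{pledge}. A pledge is held by exactly one node and a credit by at
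most one. Only deficient nodes hold permits. To \emph{cancel} a permit
is to destroy the credit, or to let the root cease to be a pledge. An
active root that is not a pledge is \emph{free}. For each level, the
table keeps a \emph{stock} of at most seven unheld credits of that
level. We maintain the following.
\begin{enumerate}
\item[(F1)] Every deficient node holds one permit whose level is at
least its own. During a computation there may be a single exception,
the \emph{due} node, which holds none.
\item[(F2)] Call a node \emph{open} if it holds an active pledge. Each
level has at most one open node. An open node has three children, and
its pledge is full and of the same level.
\item[(F3)] The holder of a deficient pledge is not itself a pledge.
\end{enumerate}
By (F2), a deficient pledge is dormant.

\paragraph{Bundles.}
A \emph{request} is a pointer to a leaf. Several requests may name the
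same leaf, and a request for a leaf that has been extracted is void. A
\emph{bundle} of level $\rho$ consists of a list of requests and some
leaves, called its \emph{heads}. A leaf is a head of at most one
bundle.
\begin{enumerate}
\item[(F4)] A bundle of level $\rho$ with $k$ heads has at most
$k\lfloor\rho/a\rfloor$ requests. As long as it has a request, its
heads have level $\rho$.
\end{enumerate}
The purpose of a head is that extracting it saves $2\rho$ comparisons.

A credit of level $j$ has \emph{weight} $4^j$, a head of level $j$ has
weight $12\cdot4^j$, and a request in a bundle of level $\rho$ has
weight $7\cdot4^\rho$. The weight of the forest is the sum of these.
The credits and the heads are called \emph{chores} and are kept in a
doubly-linked list.

\paragraph{Procedures.}
Four procedures modify the forest. They share an \emph{agenda} of
requests.

$\Hit(p)$ is called when a node $p$ of level $j$ has just lost a child
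and still has one. If $p$ is a dormant pledge whose holder $p'$ is
also a pledge, we first split $p'$ and let the holder of $p'$ hold $p$
instead. Then we apply the first case that fits.
\begin{enumerate}
\item[H1.] If $p$ holds a permit and is not open, nothing is done.
\item[H2.] If level $j$ has an open node $q$, its permit is cancelled.
If $q=p$, then $p$ becomes due. Otherwise both nodes have three
children; the one with the larger key hands its last child to the
other and becomes due.
\item[H3.] If level $j-1$ has at least four free roots, four of them
are linked. The new active root becomes the pledge of $p$, so $p$ is
open.
\item[H4.] The second and third children of $p$ become free roots, and
$p$ becomes due.
\end{enumerate}

$\Wake(x)$ processes a request for a leaf $x$, and does nothing if the
request is void. Let $v$ be the highest node on the path of $x$. If
$v$ has a parent $p$, we detach $v$ and make it a free root. If $v$ is
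a dormant root, we make it a free root; should it have been a pledge,
its holder becomes due. In every case the key of $x$ is set to its
occupant. Finally, if $v$ was detached, we call $\Hit(p)$.

$\Reduce(y)$ works on a chore $y$. A credit is destroyed, and its
holder, if any, becomes due. If $y$ is a head whose bundle has a
request, one request is moved to the agenda. If the bundle is empty and
$y$ has level $j>0$, then $y$ is lowered to level $j-1$; its old place
is taken by a new unary parent that holds a new credit of level $j$.
If the bundle is empty and $y$ has level $0$, it ceases to be a head.
The weight falls by at least $1$ in all cases, and by at least
$7\cdot4^j$ if $y$ is a head of level $j$.

\Fix{} deals with the due node $b$. It first moves the problem to a
node whose parent, if any, is not unary.
\begin{enumerate}
\item[1)] If $b$ is a pledge, we split it. Its holder, which by (F3)
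is not a pledge, becomes due and is now called $b$.
\item[2)] Let $t$ be the node reached from $b$ by going up as long as
the parent exists and is unary. If $t$ is a pledge, then $t\ne b$; we
give the permit of $t$ to the holder of $t$, split $t$, and let $t$
denote its former child.
\item[3)] If $t\ne b$, the permit of $t$ is moved to $b$, and $t$
becomes due.
\end{enumerate}
Now $t$ is due and is not a pledge. If $t$ is a root, we split it. If
$t$ is a child of $p$ other than the first, we detach it, split it,
and call $\Hit(p)$. Otherwise $t$ is the first child of $p$, and the
last child $u$ of $p$ differs from $t$. There are three cases.
\begin{enumerate}
\item[X1.] $u$ has at least three children. We remove $u$ and cancel
its permit, if any. Its children are used to make $t$ full, and those
left over become free roots. We call $\Hit(p)$.
\item[X2.] $u$ has one or two children. We give its permit to $t$,
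detach and split $u$, and call $\Hit(p)$.
\item[X3.] $u$ is a leaf. It has the level $j\ge1$ of $t$, so it is a
head. If the stock of level $j$ is empty, we call $\Reduce(u)$ and put
seven new credits in the stock. Then $t$ receives a credit from the
stock.
\end{enumerate}

\paragraph{Jobs.}
A core executes three kinds of \emph{jobs}.
\begin{itemize}
\item A \emph{serve} job puts one given request on the agenda.
\item A \emph{tidy} job calls \Reduce{} on some chore, if there is one.
\item An \emph{extraction} takes the active root with the smallest key
and removes its winner $x$. Ancestors left without children are
removed too, and their permits are cancelled. Suppose some ancestor
survives, and let $p$ be the lowest one. At each proper ancestor of
$p$, bottom up, the first child is reinserted among its at most three
siblings, using at most two comparisons; then we call $\Hit(p)$. If
$x$ was a head of a bundle of level $\rho$, we move
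$\lfloor\rho/a\rfloor$ requests of that bundle, or all that remain, to
the agenda.
\end{itemize}
Every job ends with a loop that repeats the first applicable action of
the following three: link four free roots of a level that has at least
eight; call \Fix{} if there is a due node; take a request off the
agenda and call \Wake{}. Between jobs there is thus no due node, the
agenda is empty, and each level has at most eight active roots.

\paragraph{The invariants are preserved.}
A child that changes parents in H2 or X1 goes to a node whose key is
not larger than its own, and is placed after the first child. So these
moves change no key and no winner. A node becomes due only when no
other node is, or when it takes over from the due node. A permit is
passed only to a node whose level is at most that of its previous
holder. It is never passed from or to an open node: in \Fix{} the
previous holder has at most two children, and in \Hit{} the permit is a
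dormant pledge. An active pledge that loses a child is released in H2.
This gives (F1) and (F2).

For (F3), a pledge becomes deficient only just before a call of \Hit{}.
It is then either released or, by the first step of \Hit{}, held by a
node that is not a pledge. A node that receives an existing permit
either has a parent or was the holder of a deficient pledge, so it is
not a pledge. A new pledge is full and holds nothing. Invariant (F4)
is immediate. The only new weight arises in X3, where $\Reduce(u)$
offsets it.

\paragraph{The height.}
Suppose a job starts with $N$ leaves and weight $Z$. Call $4^j$ the
\emph{mass} of a node or permit of level $j$. The mass of an internal
node with $k$ children exceeds the total mass of its children by the
fraction $(4-k)/4\le3/4$ of its own mass. Let $M$ be the total mass of
the roots, $P$ that of the pledges, and $d$ that of the due node ($d=0$
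if there is none). Summing over all nodes and using (F1),
\[
M\;\le\;N+Z+\tfrac34P+\tfrac34d .
\]
At the start $d=0$ and $P\le M$, so $M\le4(N+Z)$. Later, a node higher
than all existing ones can arise only from a link in the final loop.
It is not a pledge, so its mass $g$ satisfies
$g\le M-P\le N+Z+\frac34g$. We have proved the following.

\begin{lemma}\label{lem:height}
Jobs preserve \textup{(F1)--(F4)} and never increase the weight. A
tidy job decreases a positive weight by at least $1$. If a job starts
with $N$ leaves and weight $Z$, then throughout the job no node or
credit has a level above $\log_4(4(N+Z))$.
\end{lemma}

\paragraph{Representation.}
Every node points to its winner, and permits and their holders point
to each other. Every leaf keeps its path in an extendible array
indexed by level, with a bit vector that marks the unary nodes on it.
Paths change only at their ends, at constant cost per node, and the
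node $t$ in \Fix{} is found in constant time.

The table is an uninitialized array, with bit vectors for the cells in
use and for the levels that need a link. Since links take precedence
in the final loop, each level has $O(1)$ active roots at all times. A
root is active exactly if the table lists it. Hence discarding the
table makes all roots dormant at once, and this preserves (F1)--(F4).
Alongside the table we keep a linked list with one request for the
winner of each active root.

Let $\mu_j$ be the smallest key of an active root of level $j$, or
$+\infty$ if there is none. Level $j$ is \emph{marked}, in another bit
vector, if $\mu_j$ is finite and smaller than $\mu_i$ for all $i<j$.
The highest mark locates the smallest active key. Adding a root,
lowering its key, linking, and splitting each affect at most two
adjacent values $\mu_j,\mu_{j+1}$, and do not increase their minimum.
After such a change we recompute these two marks from the nearest mark
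below. We then visit the higher marks in increasing order, and remove
them until one is found that is still valid. No other mark changes.
This takes $O(1)$ ticks plus one tick per removed mark. After the
reinsertions of an extraction from a root of level $r$, we recompute
all marks from level $r$ upwards, at one tick per level.

\paragraph{The cost.}
Suppose no level exceeds $h\ge1$. Let $f_j$ be the number of free
roots of level $j$, and $\sigma_j$ the size of its stock. Put
\[
\Psi=7\,|\text{agenda}|+6\,\#\text{due}+\#\text{open}
+\sum_{j=0}^{h}\bigl(\max\{0,4-f_j\}+7-\sigma_j\bigr).
\]
Adding a free root does not increase $\Psi$, and neither does a link
in the final loop. A call of \Hit{} increases $\Psi$ by at most $5$:
the change is at most $0$ in H1, $6-1$ in H2, $1+4$ in H3, and $6-1$
in H4, where $f_{j-1}<4$ held. Processing a request therefore changes
$\Psi$ by at most $-7+6$.

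A call of \Fix{} gains $6$ by disposing of the due node. Its three
preparatory steps cost nothing, as they split only dormant roots.
Afterwards it loses at most $1$ by splitting a free root, at most $5$
by calling \Hit{}, or at most $7-7+1$ in X3. So every call of \Wake{}
or \Fix{} decreases $\Psi$ by at least $1$.

Each such call, and each link, takes $O(1)$ ticks beyond those spent
on removing marks, and adds $O(1)$ active roots and marks. A link
reduces the number of active roots by three. Define
\[
\Phi_h=\alpha\Psi+\beta\cdot\#\text{active roots}+\#\text{marks}.
\]
Choosing first $\beta$ and then $\alpha$ large enough, the final loop
is paid for entirely by the decrease of $\Phi_h$. Neither constant
depends on $a$. The amortized cost of a serve or tidy job is then
$O(1)$.

Consider the extraction of a leaf of level $\ell$ from a root of level
$r$. Removals and reinsertions take $2(r-\ell)+O(1)$ ticks. Recomputing
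the marks takes $h-r+O(1)$ ticks and adds at most $h-r+1$ marks. If
requests are moved to the agenda, then $\ell=\rho$ by (F4), and they
add at most $7\alpha\ell/a\le\ell$ to $\Phi_h$, provided
$a\ge7\alpha$. The call of \Hit{}, or the loss of the root, adds
$O(1)$. The total is $2h+O(1)$. Taking the integer $a$ large enough
gives the next lemma.

\begin{lemma}\label{lem:cost}
Suppose no level exceeds $h\ge1$. Between jobs there are at most $16h$
active roots, $0\le\Phi_h\le ah$, and $\Phi_{h+1}-\Phi_h=11\alpha\le a$.
The number of ticks of a job plus the increase of $\Phi_h$ is at most
$a$ for a serve or tidy job, and at most $2h+a$ for an extraction.
\end{lemma}

\section{Lagging Heaps: Working Behind a Front}
\label{sec:lag}

Put $H(n)=\lfloor\log_4(16n)\rfloor$, so that $2H(n)\le\lg n+4$. We
use the following constants, each defined from earlier ones:
\begin{gather*}
K=a+1,\qquad \lambda=K+18,\qquad c=5a\lambda,\qquad C=K+2c+a+3,\\
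s=2K+2c+Cc+1,\qquad S=s+c+2,\qquad w=8S(2a+S+C).
\end{gather*}
Finally, $n_0$ is a constant that is sufficiently large in terms of
all of these.

A queue with fewer than $n_0$ elements is just a sorted list, and it is
melded with another queue by inserting its elements one by one. When
the size reaches $n_0$, the structure below is built from scratch and
its log is run to the end. When the size drops below $n_0$, the
structure is discarded and the elements are sorted. For this purpose
the handles of a queue are kept in a linked list. All this takes
constant time, so we assume from now on that sizes are at least $n_0$.

A \emph{lagging heap} has three parts: 1)~the \emph{front}, a sorted
list of about $s$ smallest elements; 2)~a core; and 3)~the \emph{log},
a first-in first-out list of entries that the core has yet to process.
Each handle points to the current place of its element. A \emph{new
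leaf} for an element is a dormant root of level $0$ with key $+\infty$
and with that element as its occupant. Initially the front has $s$
elements, and each of the others is in a new leaf with a logged
request.

To \emph{run} $k$ ticks means to continue processing the log for $k$
ticks, or until it is empty. An entry leaves the log when it has been
processed completely. There are four kinds of entries.
\begin{itemize}
\item A \emph{request} starts a serve job.
\item A \emph{tidy} entry starts a tidy job.
\item A \emph{join} stems from a \Meld{}. It brings a list of chores,
which is added to that of the core in one tick. The lists of the
waiting joins are kept concatenated, and each join knows the two ends
of its own part.
\item A \emph{refill} starts an extraction. When that job has ended,
the refill \emph{carries} the occupant of the extracted leaf past all
later entries, one per tick. At a request for a leaf whose occupant is
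smaller than the carried element, it exchanges the two. At the end of
the log it appends the carried element to the front.
\end{itemize}

The operations other than \Meld{} are as follows.
\begin{description}
\item[\Minimum{}.] Return the first element of the front.
\item[\Insert{}.] Add the element to the front, and move the largest
element of the front to a new leaf. Log a request for that leaf and
run $w$ ticks.
\item[\Decrease{}.] Change the value. If the element is outside the
front and is now smaller than the largest element of the front, the
two exchange places. Restore the order of the front. If the element
was in a leaf, log a request for that leaf; its key is left unchanged.
Run $w$ ticks.
\item[\Extractmin{}.] Remove the first element of the front. Log a
refill and a tidy entry, and run $2H(n)+w$ ticks, where $n$ is the
size before the operation.
\end{description}

A job may extend over many operations, and \Meld{} must be able to
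\emph{abort} it in constant time. Every word that a job may write is
therefore stored as an old value, a new value, and a pointer to the
status record of the job that wrote it last. The word reads as its old
value if that job was aborted, and as its new value otherwise. On its
first write to a word, a job saves the current reading as the old value
and sets the pointer. Changing one status record then undoes the whole
job. Jobs do not write the front, the log, or the occupants.

\section{Lagging Tournament Heaps: Freezing and Suspending}
\label{sec:meld}

A \Meld{} keeps one core running and turns the other into a bundle. To
\emph{freeze} a core and its log we need a size parameter $m$ and a
constant number of \emph{guards}. These are elements taken out of a
front, smaller than all elements in the leaves of that queue and than
any element it is carrying. Put $\rho(m)=\lfloor\frac18\lg m\rfloor$.
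The following steps take constant time.
\begin{enumerate}
\item[1)] Put each guard in a new leaf, except that this leaf gets
level $\rho(m)$ and has the guard as its key. These leaves are the
heads.
\item[2)] Abort the running job, if any. If a refill is carrying an
element, put the element in a new leaf and replace the refill by a
request for that leaf.
\item[3)] Concatenate the requests for the winners of the active roots
with the log, counting entries other than requests as void requests.
This list and the heads form a bundle of level $\rho(m)$. Discard the
table.
\item[4)] Make a join that brings the chores of the core, those of the
joins in its log, and the heads.
\end{enumerate}
The join, and after it a request for each head, go to another log. As
$m\ge n_0$, we have $\lfloor\rho(m)/a\rfloor\ge H(m)/(5a)$. So, in the
sense of (F4), $c$ heads suffice for $\lambda H(m)$ requests, and $Cc$
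heads suffice for $C\lambda H(m)$ requests.

Guards are available only for the queue whose front ends with the
larger element, and this may be by far the bigger queue. Freezing a
huge core at every \Meld{} would create too much weight. In that
situation we only \emph{suspend} the core. A queue has at most one
suspended core besides its running one. Its log then contains a
\emph{barrier}, at which running stops.

\paragraph{Melding.}
Let $W$ be the queue whose front has the smaller last element, let $L$
be the other, and let $m=\min\{|W|,|L|\}$. We merge the two fronts. The
smallest elements, as many as the front of $W$ had, form the new front.
The others are \emph{left over}. They are smaller than all elements
that were outside the front of $L$.

If $L$ has a suspended core, we first resume it, as described below,
with the $c$ largest left-over elements as guards. Of the remaining
left-over elements, the $Cc$ largest become guards. The others are
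called \emph{spares} and are put in new leaves. The melded queue
continues with the core and log of $W$.

\emph{Case} 1: $H(|L|)\le C\,H(|W|)$. We freeze the core of $L$ with
parameter $m$. We log the join, then requests for the spares, and then
requests for the heads. If $W$ has a suspended core, it stays
suspended.

\emph{Case} 2: $H(|L|)>C\,H(|W|)$, so $m=|W|$. If $W$ has a suspended
core, we first abandon it, as described below. We log refills until
the size of the front plus the number of uncancelled refills is
$s+c+1$. We carry out only step~1 of freezing the core of $L$, with
parameter $|L|$. We log a barrier, then requests for the spares, and
then requests for the heads. The core of $L$ is suspended together with
its log, and its running job is paused. We call $m$ the
\emph{parameter} of the suspension.

All refills in the suspended log are \emph{cancelled}. A cancelled
refill still performs its extraction, but then puts the element in a
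new leaf and turns into a request for that leaf. If it is already
carrying an element, this happens at once.

In both cases the \Meld{} ends by running $w$ ticks.

\paragraph{Ending a suspension.}
To \emph{abandon} the suspended core, we carry out steps 2--4 of
freezing it and replace the barrier by the resulting join.

To \emph{resume} it, we turn the heads made for it into ordinary leaves
of level $0$. No job has touched them, since their requests are behind
the barrier. We then freeze the \emph{running} core with its entire
log, using the parameter of the suspension. The join and the requests
for the new heads are appended to the suspended log. The suspended core
becomes the running one, and we run $w$ ticks on it.

Besides the occasion in \Meld{}, resumption happens in two situations.
\begin{enumerate}
\item[1)] An operation other than \Extractmin{} reaches the barrier
while running its ticks. The front then has $s+c+1$ elements, and its
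$c+1$ largest are used as guards.
\item[2)] An \Extractmin{} is called during a suspension. It runs the
log up to the barrier, and resumes with the $c$ largest elements of the
front as guards. It then removes the first element of the front, logs
a tidy entry but no refill, and runs $w$ ticks.
\end{enumerate}
Thus the size of the front plus the number of uncancelled refills is
$s+c+1$ during a suspension, and $s$ at other times. There is never a
refill or a tidy entry behind a barrier.

\section{The Analysis: Settling the Accounts}
\label{sec:analysis}

Define the \emph{scale} $h$ of a queue to be $H(m)$ during a suspension
with parameter $m$, and $H(n)$ otherwise. We prove three lemmas, on
levels, on work, and on order, by simultaneous induction over the
sequence of operations. In particular, we may assume that a log had
at most $(K+2)h$ entries after the previous operation. One operation
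appends at most $2S$ entries to a log.

We say that a new leaf is \emph{introduced} by its first request, and
that the trees and heads that come with a frozen core are introduced by
its join. The \emph{territory} of an entry is the part of the forest
built from what this entry and the earlier ones have introduced. A job
reaches only its own territory, because its request, the table, the
chores of the core, and the permits and bundles of the territory all
lead back into it. We therefore apply Lemmas~\ref{lem:height}
and~\ref{lem:cost} to the territory alone. In particular, a later
\Meld{} does not make a waiting refill more expensive.

\paragraph{Levels.}
\emph{Stamp} every entry with the size of its queue when it is logged.
For \Extractmin{} this means the size before the operation, and for the
refills of Case~2 it means $|W|$. When a core is abandoned, the entries
from the barrier on are stamped anew with $|W|$. The number of leaves
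in the territory of an entry is at most its stamp.

With each log we associate an integer $z$, initially $0$. When a join
is put in the log, $z$ rises by the weight that it brings. When a tidy
entry is logged, $z$ falls by $1$ unless it is $0$. By
Lemma~\ref{lem:height}, the weight of a territory at the start of its
job is at most the value of $z$ produced by the preceding entries. It
follows that the weight of a core, together with that of its waiting
joins, is at most the current $z$ plus the length of the log.

Consider a core of scale $h$ that is frozen with parameter $m$. Its
bundle has at most $16h+(K+2)h=\lambda h$ requests. In a resumption or
an abandonment $h=H(m)$, and there are at least $c$ heads. In Case~1,
$h\le C\,H(m)$, and there are $Cc$ heads. So (F4) holds. Since
$4^{\rho(m)}\le m^{1/4}$, the join brings weight at most
\[
z+C\lambda H(m)+\bigl(12Cc+7C\lambda H(m)\bigr)m^{1/4}
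\;\le\;z+\tfrac14\sqrt m ,
\]
where $z$ belongs to the frozen log.

Put $\varphi(n)=n-\sqrt n$. We claim that $z\le\varphi(n)$ outside a
suspension. During a suspension with parameter $m$, we claim that the
two values of $z$ sum to at most $\varphi(n)-\frac14\sqrt m$.

A resumption uses up this reserve of $\frac14\sqrt m$. An \Extractmin{}
lowers $\varphi$ by less than $1$ and logs a tidy entry. \Insert{} and
\Decrease{} leave $z$ unchanged. For a \Meld{}, with
$m=\min\{|W|,|L|\}$,
\[
\varphi(|W|+|L|)-\varphi(|W|)-\varphi(|L|)\;\ge\;(2-\sqrt2)\sqrt m
\;\ge\;\tfrac12\sqrt m .
\]
In Case~1 this pays for the freezing. In Case~2, one half of
$\frac12\sqrt m$ pays for the abandonment, whose parameter is at most
$|W|=m$, and the other half is the new reserve. This proves the claim.
It also shows that $z\le|W|$ right after an abandonment.

A job with stamp $n'$ thus starts with at most $n'$ leaves and weight
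at most $n'$. By Lemma~\ref{lem:height}, its levels are at most
$\log_4(8n')$. Every \Extractmin{} since the entry was logged has left
a tidy entry in the log, and the log is short, so $n'\le2n$. For the
same reason, $n'\le2m$ ahead of the barrier of a suspension with
parameter $m$.

\begin{lemma}\label{lem:levels}
Freezing establishes \textup{(F4)}. The levels in the territory of a
running job with stamp $n'$ are at most $H(n')$, and also at most the
current scale.
\end{lemma}

\paragraph{Work.}
Give a request, a tidy entry, and a join the \emph{price} $a$. The
price of a refill with stamp $n'$ has two parts. The first is
$2H(n')+a$, and it is dropped when the extraction ends. The second is
$a$ plus, unless the refill is cancelled, the number of entries that
it has yet to pass. The \emph{debt} is
\[
D=\Phi_h+(\text{sum of the prices})-(\text{ticks spent on the running job}).
\]
Here $\Phi_h$ is taken at the end of the last finished job, and during
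a suspension only the entries ahead of the barrier are priced.

By Lemmas~\ref{lem:cost} and~\ref{lem:levels}, every tick lowers $D$ by
at least $1$, and $D$ is at least the number of priced entries not yet
started. When nothing is left to run, $D\le ah$. An operation raises
$D$ by at most $2h$ for each refill that it logs, by at most $a$ for
each unit by which the scale grows, and by at most
$2S(2a+S)\le w/2-K$ for everything else.

We show that $D\le Kh$ outside a suspension. The $2h$ for the refill of
an \Extractmin{} is matched by its $2H(n)$ extra ticks. A growth of the
scale is harmless, since $a\le K$. The scale falls by at most one per
operation, and this and all other increases are covered by the $w$
ticks. The same reasoning applies to a resumed core. It satisfied the
bound when it was suspended, no tick spent on its paused job is lost,
and its scale has not fallen.

A suspension with parameter $m$ starts from $D\le K\,H(m)$ and logs at
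most $c+1$ refills. After the ticks of that \Meld{},
\begin{equation}\label{eq:debt}
D\le(K+2c+2)H(m)\le C\,H(m)<H(n).
\end{equation}
Each further operation lowers $D$ by at least $w/2$ until the
suspension ends. So the number of entries behind the barrier is at
most $2S(2+2C\,H(m)/w)\le H(m)$. The whole log then has at most
$K\,H(m)+c+3+H(m)\le(K+2)H(m)$ entries.

If the suspended core is abandoned when the queue has size $n$, the
join and the entries after it are priced, and the scale becomes $H(n)$.
The debt is then at most
\[
(K+2c+2)H(m)+a\bigl(H(m)+1\bigr)+aH(n)\le C\,H(m)+aH(n)\le K\,H(n),
\]
as required.

Finally, consider a refill with stamp $n'$ logged by an \Extractmin{}.
Evaluate the debt at scale $H(n')$, pricing only this refill and the
entries ahead of it. This quantity bounds the number of ticks until
the refill is finished, and it is at most $K\,H(n')$ at the end of that
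\Extractmin{}. As long as the refill is neither frozen nor cancelled, a
later operation raises the quantity by at most $2S$ and runs at least
$w$ ticks. Each of the next $K$ calls of \Extractmin{} either runs at
least $H(n')$ further ticks or runs up to the barrier. So between
operations at most $K$ uncancelled refills stem from \Extractmin{}. At
most $c+1$ others stem from Case~2.

\begin{lemma}\label{lem:work}
Between operations, the log has at most $(K+2)h$ entries, of which at
most $K+c+1$ are uncancelled refills, and the front has at least $s-K$
elements. During a suspension the barrier can be reached in fewer than
$H(n)$ ticks.
\end{lemma}

In particular, every \Meld{} has enough guards, and it has at least
$s-K-c-Cc=K+c+1$ spares.

\paragraph{Order.}
We maintain three invariants. They refer to the forest as the last
finished job left it, and they treat a suspended core as if it had
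been frozen.
\begin{enumerate}
\item[(Q1)] The elements of the front are smaller than all others, and
no occupant exceeds the key of its leaf.
\item[(Q2)] If a leaf $x$ wins a dormant root, then either $x$ is a new
leaf whose first request is still in the log, or $x$ is named in a
bundle whose heads all have keys smaller than the key of $x$.
\item[(Q3)] If the occupant of $x$ is smaller than its key, then $x$ is
named in the log, or in a bundle whose heads all have keys smaller than
that occupant.
\end{enumerate}

Finished jobs only lower keys. They do not change the winner or the key
of a root that stays dormant, and they make no further leaf the winner
of a dormant root. They discard a request only after waking its leaf.
If the occupant is changed after that moment, a new request has been
logged. So jobs preserve the invariants, and the steps of \Insert{},
\Decrease{}, and \Extractmin{} clearly do.

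In a \Meld{}, no element of the new front exceeds the last element of
the old front of $W$, which gives (Q1). Freezing preserves (Q2) and
(Q3), because the guards are smaller than the occupants of all leaves
that the bundle names. On resumption, the suspended core gets back its
own table and log. Those of its leaves whose occupants have changed in
the meantime are named in the log that is being frozen.

It remains to examine a refill. Its territory is not empty, since
$n_0$ is large compared with the size of the front and the number of
refills ahead. All new leaves of the territory have been woken. Let $k$
be the smallest key in the territory. A root with key $k$ cannot be
dormant, for by (Q2) and (F4) a head in the territory would then have a
smaller key. Hence the extraction is well defined, and it removes a
leaf with key $k$. For a cancelled refill nothing more is needed.

An uncancelled refill starts by carrying an element that is at most
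$k$, and the carried value never increases. We check that its
exchanges respect the keys. A leaf that it meets is of one of three
kinds.

\emph{Kind} 1. The leaf lies in the territory. Then its key is at
least $k$.

\emph{Kind} 2. The leaf holds a spare or stems from an \Insert{}, and
has not been introduced yet. Then its key is $+\infty$.

\emph{Kind} 3. The leaf came with the queue $L$ of a later \Meld{}, or
is a head made for that queue. Let $\tau$ be the largest spare at the
time of that \Meld{}. At that time the keys and occupants of all these
leaves exceeded $\tau$, and no job has touched the keys since. The
spare leaves, at least $K+c+1$ in number, then all had occupants at most
$\tau$. A \Decrease{} only makes the occupant of a leaf smaller. A
refill lifts at most one of these occupants above $\tau$, because
afterwards it carries an element that is at most $\tau$. At most
$K+c+1$ uncancelled refills precede the spares. So each of them finds a
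spare leaf whose occupant is at most $\tau$, and carries at most $\tau$
once it has passed the spares. All requests for leaves of this kind
come after the spares.

In all three cases the carried element is at most the key of the leaf.
The request stays in the log, so an exchange preserves (Q1)--(Q3).

Now let the refill reach the end of the log. The carried element is
smaller than the occupant of every leaf named in the log, since any
change of an occupant after the refill had passed would have logged
another request. A leaf that is not named in the log is of Kind~1 or
Kind~3. In the first case its occupant is at least $k$, by (Q3). In the
second case its occupant is unchanged since the \Meld{}, and so exceeds
$\tau$. Thus the carried element is the smallest one outside the front,
and appending it preserves (Q1).

\begin{lemma}\label{lem:order}
The front always consists of the smallest elements of the queue.
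\end{lemma}

By Lemmas~\ref{lem:work} and~\ref{lem:order}, \Minimum{} and
\Extractmin{} return the correct element. Apart from running ticks,
every operation takes constant time. \Insert{}, \Decrease{}, and
\Meld{} run $O(1)$ ticks. An \Extractmin{} runs at most $2H(n)+w$
ticks, or at most $H(n)+2w$ during a suspension, by (\ref{eq:debt}).
Either number is at most $\lg n+2w+4$. This completes the proof of our
result.

\begin{theorem}
A lagging tournament heap supports \Minimum{}, \Insert{}, \Decrease{},
and \Meld{} in $O(1)$ worst-case time. On a queue of $n$ elements, it
supports \Extractmin{} and \Delete{} in $O(\lg n)$ worst-case time with
at most $\lg n+O(1)$ element comparisons.
\end{theorem}

\section{Conclusions}

Up to additive constants, constant-time \Decrease{} and \Meld{} cost no
comparisons at all: the bound $\lg n+O(1)$ holds in the worst case for
the full repertoire of priority-queue operations. Three devices make
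this possible. Permits bound the height of a forest whose holes are not
recorded. Heads of positive level save the comparisons needed to
complete a \Meld{}. A log processed in order keeps the price of a
postponed extraction from rising when the queue grows.

Our construction leaves three questions open. The first is whether the
same bounds hold on a pointer machine, as the time bounds do
\cite{BLT12}. The second is whether they hold with small additive
constants. The third is whether constant-time \Decrease{} and
$\lg n+O(1)$ comparisons can be combined with the in-place operation
achieved in \cite{EEK14}.

\end{document}
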